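\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}

\title{Triangular ice in a hexagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We enumerate configurations of triangular ice, also known as the twenty-vertex model, in a hexagon bounded by six domain walls. For every position of the walls that is invariant under the rotation by $120^\circ$, the number of cyclically symmetric configurations is given by a trigonometric product. Up to a factor $1$ or $2$, its fourth power is the determinant of the antiperiodic Laplacian of a tilted square torus. This is a two-parameter formula of Kasteleyn's type for a model that is not free-fermionic. We deduce the exact entropy of the set of all configurations, which is expressed by Catalan's constant. We also give a product formula for triangular ice in a rectangle, and with it a new $(-1)$-enumeration of arrowed Gelfand-Tsetlin patterns. The main tool is a determinant formula for the six-vertex model on a cone.
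\end{abstract}

\maketitle

\section{Introduction}

Triangular ice is the counterpart of alternating sign matrices on the triangular lattice. Its enumeration under domain wall boundary conditions was begun by Di Francesco and Guitter \cite{DG}. Given a finite set of vertices of the lattice, a \emph{configuration} is an orientation of all incident edges such that each of these vertices has three incoming and three outgoing edges. The \emph{boundary edges} are those with only one endpoint in the set, and their orientations are prescribed. A \emph{wall} is a maximal sequence of consecutive boundary edges that all point inwards or all point outwards.

We take as vertices the points $(x_1,x_2,x_3)\in(\Z+\frac12)^3$ with $x_1+x_2+x_3=\frac12$. Two of them are adjacent if they differ by a permutation of $(1,-1,0)$. The \emph{hexagon} $\HH_N$ consists of the $3N^2$ vertices with $|x_1|,|x_2|,|x_3|<N$. Its sides have alternately $N$ and $N+1$ vertices, and it has $12N$ boundary edges. We number these counterclockwise in such a way that the edges on lattice lines $x_j=c$ with $c>0$ receive the numbers congruent to $1,\dots,2N$ modulo $4N$. For $0\le b\le 2N$, we impose the following condition.
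\begin{quote}
\emph{The boundary edges congruent to $b+1,\dots,b+2N$ modulo $4N$ point inwards, and all others point outwards.}
\end{quote}
There are then six walls. For $b=0$ they are the sides of the hexagon, and for $b=N$ they meet in the middle of the sides. Up to reversing all arrows, these are all the boundary conditions with six walls that are invariant under the rotation by $120^\circ$ and admit a configuration.

Let $V(N,b)$ be the number of configurations. Let $C(N,b)$ be the number of those that are \emph{cyclically symmetric}, that is, invariant under this rotation. For example, $\HH_1$ is a triangle, and its configurations are the two cyclic orientations. Throughout the paper we write
$$
a=2N-b,\qquad q=N-b,\qquad \chi=\begin{cases}0,& b\text{ even},\\ 1,& b\text{ odd}.\end{cases}
$$
Our main result is the following.

\begin{theorem}\label{main}
Let $N\ge1$ and $0\le b\le 2N$. Let $\Lambda$ be the set of the $N^2+q^2$ pairs $(u,v)\in(\mathbb R/2\pi\Z)^2$ with $Nu+qv\equiv qu-Nv\equiv\pi$. Then
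$$
C(N,b)^4=2^{\chi}\prod_{(u,v)\in\Lambda}(4-2\cos u-2\cos v).
$$
\end{theorem}

The product is the determinant of the Laplacian of the square grid on the torus with periods $(N,q)$ and $(q,-N)$, acting on functions that change sign under both periods. We have $C(N,b)=C(N,2N-b)$, and the first values are as follows.
$$
\begin{array}{c|ccccc}
N\backslash b&0&1&2&3&4\\\hline
1&2&2&2\\
2&12&6&4&6&12\\
3&224&62&22&20&22\\
4&13328&2058&404&202&128
\end{array}
$$
With $\varphi_k=(2k-1)\pi/(2n)$, the two most symmetric cases read
$$
C(n,0)=2\prod_{1\le k<l\le n}(4-4\cos\varphi_k\cos\varphi_l),\qquad
C(2n,2n)=\prod_{k,l=1}^n(4-2\cos\varphi_k-2\cos\varphi_l).
$$

We do not have an exact formula for $V(N,b)$, but Theorem~\ref{main} determines its growth.

\begin{theorem}\label{entropy}
We have $16^{-N}C(N,b)^3\le V(N,b)\le 64^N C(N,b)^3$. Consequently, uniformly in $b$,
$$
\log V(N,b)=\frac{3G}{\pi}\,(N^2+q^2)+O(N),
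$$
where $G=\sum_{j\ge0}(-1)^j(2j+1)^{-2}$ is Catalan's constant.
\end{theorem}

To put this into context, we recall the exact enumerations of triangular ice that we are aware of. Those for the rhombus \cite{DG} and the triangle \cite{DT} reduce to the Izergin--Korepin determinant, which belongs to four walls. Di Francesco's numbers $1,4,60,3328,\dots$ for a quadrangle \cite{DF} come from the U-turn variant of this determinant, and their product formula was proved in \cite{KKS}. Fischer and Schreier-Aigner \cite{FSA} found a one-parameter extension in terms of arrowed Gelfand-Tsetlin patterns, which Yoshida \cite{Y} translated back to triangular ice. None of these determinants covers six walls. The closest precedent for Theorem~\ref{main} is a conjecture in \cite{DG}, which relates a different boundary condition on the rhombus to Kasteleyn's formula \cite{K} for domino tilings of a square. We know of no combinatorial explanation for the torus in Theorem~\ref{main}.

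Our last result concerns four walls. On the rhombus, the numbers $1,3,23,433,19705,\dots$ of \cite{DG} do not factor nicely. An analogue of the alternating sign matrix formula does appear if the rhombus is replaced by a rectangle. Draw the lattice on $\{(x,y)\in\Z^2: x\equiv y \bmod 2\}$ with steps $(\pm2,0)$ and $(\pm1,\pm1)$. The \emph{rectangle} $\mathcal R_n$ is given by $1\le x\le 4n-1$ and $1\le y\le 2n$. The boundary edges that lead to $y=0$ or $y=2n+1$ point outwards, and the others point inwards.

\begin{theorem}\label{rect}
The number of configurations of $\mathcal R_n$ is
$$
R_n=2^{n^2-2n+2}\prod_{j=0}^{n-2}\frac{j!\,(3n+j)!}{(4j+3)!^2}=2,\,80,\,46080,\dots
$$
The $(-1)$-enumeration, in the sense of \cite[Proposition 3]{FSA}, of arrowed Gelfand-Tsetlin patterns with bottom row $1,1,2,2,\dots,n,n$ is $2^{n(n+3)/2}R_n$.
\end{theorem}

\subsection*{Outline of the paper}
In Section~\ref{six}, we express $C(N,b)$ as a six-vertex partition function. In Section~\ref{prel}, we collect the known results that we need. Theorems~\ref{main}, \ref{entropy} and \ref{rect} are proved in Sections~\ref{pf1}, \ref{pf2} and \ref{pf3}, respectively.

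\section{A six-vertex version of the objects}\label{six}

We first separate the three lines through each vertex, following Baxter \cite{Bbook} and \cite{DG}. After a small translation of the lines, each vertex becomes a triangle with three crossings. We require two incoming and two outgoing arrows at each crossing. A crossing has weight $\sqrt2$ if the arrows pass straight through it and the two incoming arrows enclose an angle of $60^\circ$. Otherwise it has weight $1$.

\begin{lemma}\label{triple}
If three of the six outer edges of such a triangle point inwards, then the total weight of all orientations of its sides is $2$.
\end{lemma}

\begin{proof}
Each crossing has two outer edges, and they enclose $60^\circ$. If at every crossing one of them points inwards and the other outwards, then the triangle is oriented cyclically, in one of two ways, and all weights are $1$. Otherwise one crossing has two incoming outer edges, one has two outgoing outer edges, and the third has one of each. The orientation is then unique, and its weight is $\sqrt2\cdot\sqrt2\cdot1$.
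\end{proof}

Cyclically symmetric configurations live on a cone, and it is convenient to unroll it. A \emph{curve} is the graph of a piecewise smooth function on a compact interval that vanishes at the two endpoints and is positive in between. The left endpoint is its \emph{start} and the right one its \emph{end}. A \emph{diagram} is a horizontally periodic family of curves, finitely many per period, that have distinct endpoints and meet only in transversal double points. Each curve carries a real parameter, which increases by $\pi/2$ when the curve is shifted by one period. A diagram is \emph{minimal} if any two curves cross at most once. In that case two curves cross if and only if their endpoints interlace.

A \emph{state} is a periodic orientation of the segments with two incoming arrows at each crossing and with prescribed orientations at the endpoints. At a crossing, let $u$ be the parameter of the ascending curve minus that of the descending curve, and set
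$$
A(u)=\sqrt2\,\sin(u+\tfrac\pi4),\qquad B(u)=\sqrt2\,\sin u .
$$
The crossing has weight $A(u)$ if all four arrows point right or all point left. It has weight $B(u)$ if one curve is oriented to the right and the other to the left. In the two remaining cases one curve has a sink and the other a source. Such a crossing is called \emph{turning} and has weight $1$. The \emph{partition function} $Z$ is the sum, over all states, of the product of the weights in one period. This is the six-vertex model with anisotropy $(A^2+B^2-1)/(2AB)=1/\sqrt2$.

The diagrams below are divided into walls, indexed by $m\in\Z$, with two walls per period. The even walls point inwards, that is, away from the axis, and the odd walls point outwards. We record the endpoints in wall $m$ as a word in the following letters.
$$
\begin{array}{c|cccc}
\text{letter}&s&s'&e&e'\\\hline
\text{endpoint}&\text{start}&\text{start}&\text{end}&\text{end}\\
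\text{parameter}&m\pi/4&(m+1)\pi/4&(m-2)\pi/4&(m-1)\pi/4
\end{array}
$$

\begin{prop}\label{words}
There is a minimal diagram $\Gamma$ with $Z(\Gamma)=2^{N^2}C(N,b)$ and the following properties. Curves with the same parameter are nested, and the parameters of the starts increase weakly from left to right. The two walls of a period have the words
\begin{equation}\label{twowords}
(se)^{N-\kappa}(e's')^{\kappa}\ \text{ with }\kappa=\lfloor b/2\rfloor,\qquad
(es)^{N-\kappa}(s'e')^{\kappa}\ \text{ with }\kappa=\lceil b/2\rceil,
\end{equation}
in some order.
\end{prop}

\begin{proof}
Move each line $x_j=c$ to $x_j=c-\delta$, for a small $\delta>0$, and restrict to the region $|x_1|,|x_2|,|x_3|\le N$. The crossings in this region are exactly those that come from vertices of $\HH_N$. Pass to polar coordinates around the centre $(\frac16,\frac16,\frac16)$, with the angle drawn horizontally and the boundary as the axis. This gives a minimal diagram whose period is $120^\circ$.

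The endpoints numbered $2Nm+1,\dots,2N(m+1)$ form \emph{side} $m$. The lines fall into \emph{bundles} of $N$ nested curves, where bundle $m$ starts on side $m$ and ends on side $m+2$. The even bundles consist of the lines with $c>0$. We give bundle $m$ the parameter $m\pi/4$. Then $u=\pi/4$ or $u=\pi/2$, according to whether the counterclockwise directions of the two lines differ by $60^\circ$ or $120^\circ$. Since $A(\frac\pi4)=B(\frac\pi2)=\sqrt2$ and $A(\frac\pi2)=B(\frac\pi4)=1$, the weights are those of Lemma~\ref{triple}. The vertices form $N^2$ orbits of size three, so the partition function is $2^{N^2}C(N,b)$.

Starts and ends alternate along each side, beginning with a start on the even sides and with an end on the odd sides. Wall $m$ consists of the last $a$ endpoints of side $m$ and the first $b$ endpoints of side $m+1$. For even $b$, this gives \eqref{twowords}.

For $b=2k+1$, the words of the even and the odd walls are
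$$
e(se)^{N-k-1}(e's')^ke'\qquad\text{and}\qquad s(es)^{N-k-1}s'(e's')^k,
$$
and we need one more step. The centre lies in the triangle bounded by the three lines $x_j=\frac12-\delta$. Translate them to $x_j=\frac18$. The only effect on the arrangement is that this triangle is turned over. In a symmetric state, its six outer edges point alternately inwards and outwards. Both before and after the translation there are thus two completions, with all weights $1$, and the partition function is unchanged.

The three lines now pass the centre on the other side. Hence each even bundle loses its topmost curve, and each odd bundle $m+1$ gains a topmost curve that runs from the last endpoint of side $m$ to the first endpoint of side $m+4$. In the first word, the last $e$ becomes $s'$. In the second word, the first $s'$ becomes $e$. We obtain $(es)^{N-k-1}(s'e')^{k+1}$ and $(se)^{N-k}(e's')^k$, as claimed.
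\end{proof}

\section{Preliminaries for the proof}\label{prel}

The first lemma is Baxter's $Z$-invariance \cite{B}, in the form that we need.

\begin{lemma}\label{inv}
\begin{enumerate}
\item The partition function of a minimal diagram depends only on the endpoints, their pairing and orientations, and the parameters.
\item Suppose that two neighbouring endpoints of a minimal diagram both point inwards or both point outwards, and that their curves cross. Exchange these endpoints in every period. Then the old partition function is the new one multiplied by $A(u)$ if the endpoints are two starts or two ends, and by $B(u)$ otherwise. Here $u$ belongs to the crossing that disappears.
\item A crossing with $u=0$ may be replaced by two disjoint arcs, one above the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Read from left to right, the weights of a crossing form the standard six-vertex matrix $\check R(u)$. It satisfies the Yang--Baxter equation, $\check R(0)=1$ and $\check R(u)\check R(-u)=A(u)A(-u)$. In particular, (3) holds.

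For (1), take the parameters and their increment per period generic, and divide the weights of each crossing by $A(u)$. The partition function is then unchanged when a curve passes over a crossing, and when two crossings of the same two curves appear or disappear. Two diagrams with the same paired endpoints are connected by such moves, as one sees by interpolating linearly and perturbing. If both are minimal, then the normalizing factors agree. Continuity gives (1) for all parameters.

For (2), we may assume by (1) that the crossing is adjacent to the two endpoints. Its orientation is then forced.
\end{proof}

The lemma also holds for finitely many chords of a convex region, where a chord of direction $\theta$ has parameter $3\theta/4$. This is the form used in \cite{DG}. For an $M\times M$ grid with domain wall boundary and $u_{kl}=\lambda_k-\mu_l$, we have the Izergin--Korepin formula \cite{I}
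\begin{equation}\label{IK}
Z=\pm\frac{\prod_{k,l}A(u_{kl})B(u_{kl})}{\prod_{k<l}B(\lambda_k-\lambda_l)B(\mu_k-\mu_l)}\,
\det_{1\le k,l\le M}\left(\frac1{A(u_{kl})B(u_{kl})}\right).
\end{equation}

Let $e_j(z)$ denote the elementary symmetric polynomials in $z=(z_1,\dots,z_{2N})$. We define $\rho_1,\dots,\rho_N$ and $D_N$ by
$$
\sum_j e_{2j}(z)\,t^{2j}=\prod_{k=1}^N(1+\rho_kt^2),\qquad D_N(z)=\det_{1\le k,l\le N-1}\big(e_{4k-2l}(z)\big),
$$
with $D_0=D_1=1$. Since $e_j(\rho)=e_{2j}(z)$, the dual Jacobi--Trudi identity identifies $D_N(z)$ with the staircase Schur polynomial in $\rho$. Hence we have Orlando's formula
\begin{equation}\label{orlando}
D_N(z)=\prod_{1\le k<l\le N}(\rho_k+\rho_l).
\end{equation}

Finally, Daykin's inequality \cite{AD} states that subsets $\mathcal A,\mathcal B$ of a finite distributive lattice satisfy $|\mathcal A|\,|\mathcal B|\le|\mathcal A\wedge\mathcal B|\,|\mathcal A\vee\mathcal B|$. Here $\mathcal A\wedge\mathcal B$ and $\mathcal A\vee\mathcal B$ are the sets of pairwise meets and joins.

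\section{Proof of Theorem~\ref{main}}\label{pf1}

The proof has three steps.
\begin{itemize}
\item In Section~\ref{cone}, we compute the partition function of a diagram $\Omega_N$ with $2N$ free parameters.
\item In Section~\ref{special}, we show that each position of the walls is a specialization of $\Omega_N$.
\item In Section~\ref{eval}, we convert the resulting determinant into a product over the torus.
\end{itemize}

\subsection{A determinant for the cone}\label{cone}

The minimal diagram $\Omega_N$ has a bundle of $N$ nested curves for each $m\in\Z$. Wall $m$ consists of the $N$ ends of bundle $m-2$, followed by the $N$ starts of bundle $m$. Thus bundle $m$ crosses only the bundles $m\pm1$. Counting from the top, the $k$-th curve of bundle $m$ has parameter $m\pi/4+\xi_k$ for even $m$, and $m\pi/4+\eta_k$ for odd $m$.

The $k$-th even curve and the $l$-th odd curve cross twice per period, with $u=\frac\pi4\pm(\xi_k-\eta_l)$. At these crossings,
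$$
A(u)=\alpha_{kl}:=\sqrt2\cos(\xi_k-\eta_l),\qquad B(u)=\beta^\pm_{kl}:=\sqrt2\sin\big(\tfrac\pi4\pm(\xi_k-\eta_l)\big).
$$
The key fact is that $A(u)$ is the same at both crossings. We write $(\zeta_1,\dots,\zeta_{2N})=(\xi_1,\dots,\xi_N,\eta_1,\dots,\eta_N)$ and $z_j=e^{2\I\zeta_j}$.

\begin{prop}\label{det}
We have
$$
Z(\Omega_N)=2^{N-\binom N2}\prod_{k,l=1}^N\alpha_{kl}\;\prod_{j=1}^{2N}e^{-\I(N-1)\zeta_j}\;D_N(z).
$$
\end{prop}

We use the interpolation method of Izergin and Korepin, which Kuperberg \cite{Ku} applied to the cones that arise from half-turn and quarter-turn symmetry. Other cones appear in \cite{GZ}. In our case the interpolation nodes coincide in pairs, and the recursion is a sum of two products. Garbali \cite{G} solved a recursion of this kind for a nineteen-vertex model, also by a determinant of elementary symmetric polynomials.

\begin{proof}
Write $Z_N=Z(\Omega_N)$ and $Z_0=1$. Let two neighbouring curves of a bundle cross once, and apply Lemma~\ref{inv}(2) either at their starts or at their ends. Comparing the results shows that $Z_N$ is symmetric in the $\xi_k$ and symmetric in the $\eta_l$.

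Consider the lowest curve of an even bundle. At each of its $2N$ crossings, the other curve leads directly to the axis and points outwards. So our curve can have sinks but no sources. Both of its endpoints point inwards, and therefore it has exactly one turning crossing. The same holds for the lowest curve of an odd bundle. By symmetry, $Z_N\prod_je^{\I(2N-1)\zeta_j}$ is a polynomial of degree at most $2N-1$ in each $z_j$.

We call the two crossings per period of the lowest curves with each other the \emph{corners}. A corner is either turning or has weight $\alpha_{NN}$, and at most one of the two corners is turning. If one is, then all orientations along the lowest curves are forced. Their remaining crossings have weight $B(u)$ in the grid of the turning corner and weight $A(u)$ in the other grid. Deleting these curves leaves an arbitrary state of $\Omega_{N-1}$. Hence
\begin{equation}\label{rec0}
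Z_N=(F^++F^-)\,Z_{N-1}\prod_{\max(k,l)=N}\alpha_{kl}\;+\;\alpha_{NN}^2\,Q,
\qquad F^\pm=\prod_{l<N}\beta^\pm_{Nl}\prod_{k<N}\beta^\pm_{kN},
\end{equation}
where $Q$ is a trigonometric polynomial.

Now $\alpha_{kl}=2^{-1/2}e^{-\I(\xi_k+\eta_l)}(z_k+z_{N+l})$. By \eqref{rec0} and symmetry, $Z_N$ is divisible by every $\alpha_{kl}$. Therefore
$$
P_N:=Z_N\prod_je^{\I(N-1)\zeta_j}\Big/\prod_{k,l}\alpha_{kl}
$$
is a polynomial of degree at most $N-1$ in each $z_j$.

Set $\xi_N=\eta_N+\pi/2$ and $y=z_{2N}$, so that $z_N=-y$ and $\alpha_{NN}=0$. Let $z'$ be the list of the other $2N-2$ variables. We have $\beta^\pm_{Nl}=\pm\sqrt2\sin(\frac\pi4\pm(\eta_l-\eta_N))$, and
$$
\sqrt2\sin\big(\tfrac\pi4\pm(\zeta_j-\eta_N)\big)=2^{-1/2}e^{-\I(\zeta_j+\eta_N\pm\pi/4)}(z_j\pm\I y).
$$
It follows that
$$
F^\pm=(2\I y)^{1-N}\prod_{j\ne N,2N}e^{-\I\zeta_j}(z_j\pm\I y).
$$
Since $e^{\I(\xi_N+\eta_N)}=\I y$, equation \eqref{rec0} gives
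\begin{equation}\label{rec}
P_N\big|_{z_N=-y}=2^{2-N}\Big(\sum_{j=0}^{N-1}e_{2j}(z')(-y^2)^{N-1-j}\Big)P_{N-1}(z').
\end{equation}
By the symmetry in the $\eta_l$, this determines $P_N$ at $N$ values of $z_N$, and so it determines $P_N$.

The polynomial $D_N$ is symmetric and has degree at most $N-1$ in each variable. For $z_N=-y$ we have $\prod_j(1+z_jt)=(1-y^2t^2)\prod_j(1+z'_jt)$. So the numbers $\rho_k$ are $-y^2$ together with the numbers $\rho'_k$ that belong to $z'$. By \eqref{orlando}, $D_N(z)=D_{N-1}(z')\prod_k(\rho'_k-y^2)$, and the last product is the sum in \eqref{rec}. Induction now gives $P_N=2^{N-\binom N2}D_N$.
\end{proof}

\subsection{From the cone to the hexagon}\label{special}

\begin{prop}\label{spec}
Let $D$ be the value of $D_N$ when $a$ of the variables are $1$ and the other $b$ are $\I$. Then
$$
C(N,b)=2^{N-\binom N2+(\chi-ab)/4}\,|D|.
$$
\end{prop}

\begin{proof}
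We start from the diagram $\Gamma$ of Proposition~\ref{words} and sort each wall into
\begin{equation}\label{sorted}
(e')^\kappa\,e^{N-\kappa}\,s^{N-\kappa}\,(s')^\kappa
\end{equation}
by the exchanges
$$
se\to es,\qquad s'e'\to e's',\qquad ee'\to e'e,\qquad se'\to e's.
$$
In each case the two curves cross. This is automatic for a start followed by an end. For $ee'$ it holds because the order of the starts never changes. By Lemma~\ref{inv}(2), the first three exchanges contribute $\sqrt2$, and the last one contributes $1$. For the two words in \eqref{twowords}, the numbers of factors $\sqrt2$ are
\begin{align*}
\tbinom{N-\kappa+1}2+\tbinom\kappa2+\kappa(N-\kappa)&=\tbinom{N+1}2-\kappa,\\
\tbinom{N-\kappa}2+\tbinom{\kappa+1}2+\kappa(N-\kappa)&=\tbinom N2+\kappa,
\end{align*}
with $\kappa=\lfloor b/2\rfloor$ and $\kappa=\lceil b/2\rceil$, respectively. Their sum is $N^2+\chi$. The sorted diagram $\Gamma'$ thus satisfies
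\begin{equation}\label{gp}
2^{N^2}C(N,b)=2^{(N^2+\chi)/2}Z(\Gamma'),
\end{equation}
and its curves of equal parameter are still nested.

Let $\kappa_0$ and $\kappa_1$ be the values of $\kappa$ in the even and the odd walls. In $\Omega_N$, set the last $\kappa_0$ of the $\xi_k$ and the last $\kappa_1$ of the $\eta_l$ equal to $\pi/4$, and all others equal to $0$. The walls of $\Omega_N$ then have the words \eqref{sorted}, and every crossing has $u\in\{0,\frac\pi4,\frac\pi2\}$. Remove the crossings with $u=0$ by Lemma~\ref{inv}(3). This reconnects only curves of equal parameter, so the words do not change.

All remaining crossings have $u>0$. At two consecutive crossings of the same curves, $u$ would have opposite signs, so the new diagram is minimal. Curves of equal parameter do not meet, and all their starts precede all their ends, so they are nested. The endpoints are therefore paired as in $\Gamma'$. By Lemma~\ref{inv}(1), $Z(\Gamma')=Z(\Omega_N)$.

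Under this specialization, $b=\kappa_0+\kappa_1$ of the $z_j$ equal $\I$ and the others equal $1$. Moreover, $\alpha_{kl}=\sqrt2$, except for the
$$
\kappa_0(N-\kappa_1)+\kappa_1(N-\kappa_0)=(ab+\chi)/2
$$
pairs with $\xi_k\ne\eta_l$, for which $\alpha_{kl}=1$. The assertion follows from Proposition~\ref{det} and \eqref{gp}.
\end{proof}

\subsection{Evaluation of the determinant}\label{eval}

Let
$$
E(t)=(1+t)^a(1+\I t)^b,\qquad T(t)=\tfrac12\big(E(t)+E(-t)\big)=\prod_{k=1}^N(1+\rho_kt^2).
$$
We have $|\rho_1\cdots\rho_N|=1$, so \eqref{orlando} gives $\prod_{k,l=1}^N|\rho_k+\rho_l|=2^N|D|^2$. If $t^2=-1/\rho_k$, then $T(\I t)=\prod_l(1+\rho_l/\rho_k)$. Consequently,
\begin{equation}\label{res}
\prod_{T(t)=0}|T(\I t)|=4^N|D|^4 .
\end{equation}
Here and below, zeros are counted with multiplicity.

We consider the Laurent polynomials
$$
P=XY-\I X+\I Y-1,\qquad F_1=1+X^aY^b,\qquad F_2=1+X^{-b}Y^a
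$$
on $(\mathbb C^*)^2$, and we set $\Pi=\prod_{F_1=F_2=0}|P|$. The $a^2+b^2$ common zeros of $F_1$ and $F_2$ are the points $(e^{\I\theta},e^{\I\psi})$ with $a\theta+b\psi\equiv a\psi-b\theta\equiv\pi$. At such a point,
$$
|P|^2=4-4\cos\theta\cos\psi=4-2\cos(\theta+\psi)-2\cos(\theta-\psi).
$$
Since $a=N+q$ and $b=N-q$, the map $(\theta,\psi)\mapsto(\theta+\psi,\theta-\psi)$ sends these points two-to-one onto $\Lambda$. So $\Pi$ is the product in Theorem~\ref{main}. By Proposition~\ref{spec}, it remains to prove
\begin{equation}\label{goal}
\Pi=2^{6N-2N^2-ab}\,|D|^4 .
\end{equation}

\emph{The cases $b=0$ and $b=2N$.} For $b=0$, the zeros of $T$ are $\pm\I\tan(\varphi_k/2)$ with $\varphi_k=(2k-1)\pi/(2N)$, $1\le k\le N$. With $c_k=\cos\varphi_k$, we have $\rho_k=(1+c_k)/(1-c_k)$ and
$$
\rho_k+\rho_l=\frac{2(1-c_kc_l)}{(1-c_k)(1-c_l)},\qquad\prod_{k=1}^N(1-c_k)=2^{1-N}.
$$
Therefore $|D|^2=2^{N^2-3N}\prod_{k,l}(4-4c_kc_l)$. As $\theta$ and $\psi$ range over the $\pm\varphi_k$, we have $\Pi=\prod_{k,l}(4-4c_kc_l)^2$, and \eqref{goal} follows. The case $b=2N$ has the same $\Lambda$ and, since $D_N$ is homogeneous, the same $|D|$.

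\emph{The case $0<b<2N$.} We first show that
\begin{equation}\label{recip}
\Pi=\prod_{F_1=P=0}|F_2| .
\end{equation}
Write $a=ga'$ and $b=gb'$ with $g=\gcd(a,b)$. The curve $F_1=0$ is smooth and has $g$ components. Each of them is parametrized bijectively by $(X,Y)=(X_0w^{b'},Y_0w^{-a'})$, $w\in\mathbb C^*$, where $|X_0|=|Y_0|=1$. On such a component, $w^{a'}P$ is a polynomial in $w$ with leading coefficient $-\I X_0$ and constant term $\I Y_0$. Similarly, $w^MF_2=w^M+c$ with $M=aa'+bb'$ and $|c|=1$. The leading and constant coefficients of both polynomials have modulus $1$. So the modulus of their resultant equals both $\prod_{F_2=0}|P|$ and $\prod_{P=0}|F_2|$. Multiplying over the components gives \eqref{recip}.

The curve $P=0$ is smooth as well. It is parametrized bijectively by
$$
X=\frac{1+t}{1-t},\qquad Y=\frac{1+\I t}{1-\I t},\qquad t\in\mathbb P^1\setminus\{\pm1,\pm\I\},
$$
and on it we have $F_1=2T(t)/E(-t)$ and $F_2=2T(\I t)/E(-\I t)$. At $t=\infty$ we have $F_1=2$. Since $E(-1)=E(\I)=0$,
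$$
|T(\pm1)|=2^{a+b/2-1},\qquad |T(\pm\I)|=2^{a/2+b-1}.
$$
Thus the points with $F_1=P=0$ correspond to the $2N$ zeros of $T$. The multiplicities agree with those in \eqref{recip}, because both are the intersection multiplicities of two smooth curves. Finally, $E(-\I t)=(1-\I t)^a(1+t)^b$, and hence
$$
\prod_{T(t)=0}|E(-\I t)|=|T(-\I)|^a\,|T(-1)|^b=2^{2N^2+ab-2N}.
$$
Together with \eqref{res} and \eqref{recip}, this gives
$$
\Pi=2^{2N}\cdot4^N|D|^4\cdot2^{-2N^2-ab+2N},
$$
which is \eqref{goal}. This proves Theorem~\ref{main}.

\section{Proof of Theorem~\ref{entropy}}\label{pf2}

We encode a configuration by its \emph{height function} on the lattice triangles that have a vertex in $\HH_N$. The height increases by $1$ when we cross an edge of the configuration that points to our left, and it decreases by $1$ otherwise. After a normalization, the boundary condition prescribes the heights of the outer triangles. These heights are invariant under the rotation, because half of any $4N$ consecutive boundary edges point inwards.

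Take a path of triangles that runs from the central triangle along the strip $|x_1|<\frac12$ to the first outer triangle. It crosses fewer than $2N$ edges, so the set $\mathcal F$ of possible height sequences along it has at most $4^N$ elements. The path and its two rotations meet only in the central triangle, and they cut the hexagon into three congruent sectors. For $f,g\in\mathcal F$, let $M(f,g)$ be the number of height functions on a sector that equal $f$ and $g$ on its two bounding paths. Then
$$
V(N,b)=\sum_{f,g,h\in\mathcal F}M(f,g)M(g,h)M(h,f),\qquad C(N,b)=\sum_{f\in\mathcal F}M(f,f).
$$
The terms with $f=g=h$ and H\"older's inequality give $V(N,b)\ge16^{-N}C(N,b)^3$.

The parity of the height of each triangle is fixed. So the height functions on a sector form a distributive lattice under pointwise minimum and maximum, and Daykin's inequality gives
$$
M(f,g)\,M(f',g')\le M(f\wedge f',g\wedge g')\,M(f\vee f',g\vee g').
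$$
Apply this to the first two factors of $M(f,g)M(g,h)M(h,f)$, then to the last two, and then to the first two again. This sorts the first arguments pointwise, and likewise the second arguments. In both cases the result is the pointwise minimum $f_1$, median $f_2$ and maximum $f_3$ of $f,g,h$. Hence
$$
M(f,g)M(g,h)M(h,f)\le M(f_1,f_1)M(f_2,f_2)M(f_3,f_3)\le C(N,b)^3,
$$
and $V(N,b)\le64^NC(N,b)^3$.

It remains to estimate the product in Theorem~\ref{main}. The function $\phi=\log(4-2\cos u-2\cos v)$ has mean $4G/\pi$ on the torus \cite{K}. The points of $\Lambda$ are the centres of the cells of a square grid of mesh $\varepsilon=2\pi/\sqrt{N^2+q^2}$ that has a vertex at the origin. If $r$ denotes the distance to the origin, then $\phi=2\log r+O(1)$ and $|\nabla\phi|=O(1/r)$. So the value of $\phi$ at the centre of a cell differs from its mean over the cell by $O(1)$ for the cells at the origin, and by $O(\varepsilon/r)$ for the others. These errors add up to $O(1/\varepsilon)=O(N)$. Thus
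$$
\log C(N,b)=\frac G\pi(N^2+q^2)+O(N),
$$
and Theorem~\ref{entropy} follows.

\section{Proof of Theorem~\ref{rect}}\label{pf3}

\subsection{Reduction to a grid}

We replace the $n(4n-1)$ vertices by triangles, as in Lemma~\ref{triple}. The $2n$ horizontal lines join the left wall to the right wall. In each of the two other directions, $n$ lines join the bottom wall to the top wall. All other lines join adjacent walls.

If two lines with endpoints in the same wall cross, then so do two lines with neighbouring endpoints in that wall. We can therefore remove all such crossings by Lemma~\ref{inv}(2). A removal contributes $\sqrt2$ if the two boundary edges enclose $60^\circ$, and $1$ if they enclose $120^\circ$. The latter happens for $\binom n2$ crossings at the left wall and for $\binom n2$ crossings at the right wall.

Apart from lines without crossings, what remains is a $2n\times2n$ grid with domain wall boundary. In it, $n$ lines have $u=\pi/4$ and $n$ lines have $u=\pi/2$. Let $Z$ be its partition function. We have shown that
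$$
2^{n(4n-1)}R_n=2^{(3n(4n-1)-4n^2-n(n-1))/2}Z,\qquad\text{that is,}\qquad R_n=2^{-n^2/2}Z .
$$

\subsection{Evaluation of the grid}

We identify $Z$ with a Schur polynomial, as Stroganov \cite{S} and Okada \cite{O} did for alternating sign matrices. The partition that occurs is $\nu=((n-1)^3,\dots,1^3,0^3)$. Its Schur polynomial is known from the sum rules in \cite{DZ}.

In \eqref{IK}, let the $\lambda$'s be $\xi_k+\frac\pi4$ and $\xi_k+\frac\pi2$ for $1\le k\le n$. Put $x_k=e^{2\I\xi_k}$ and $y_l=e^{2\I\mu_l}$, and write $\Delta$ for the Vandermonde product. Up to factors of modulus $1$, the two rows of the determinant that belong to $x_k$ have the entries $2(y_l-x_k)(y_l\pm\I x_k)/(y_l^4-x_k^4)$. Let $K$ be the determinant whose rows are instead $(y_l-x_k)/(y_l^4-x_k^4)$ and $y_l(y_l-x_k)/(y_l^4-x_k^4)$. Then
$$
|Z|=2^{-n(2n-1)+n/2}\,\frac{\prod_{k,l}|(y_l+x_k)^2(y_l^2+x_k^2)|}{|\Delta(x)^2\Delta(y)|\prod_{k<j}|x_k^2+x_j^2|}\;|K| .
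$$

The alternant $s_\nu(x,y)\Delta(x,y)$ is formed from the monomials $t^{4j+r}$ with $0\le j<n$ and $0\le r\le2$. Replace them by the polynomials
$$
g_k,\qquad (t-x_k)g_k,\qquad t(t-x_k)g_k,\qquad\text{where } g_k=\prod_{j\ne k}(t^4-x_j^4).
$$
This multiplies the alternant by $\pm\Delta(x^4)^3$. At $t=x_k$, all of the new polynomials vanish except $g_k$, and $\prod_kg_k(x_k)=\pm\Delta(x^4)^2$. Therefore
$$
K\prod_{k,l}(y_l^4-x_k^4)=\pm\Delta(x^4)\,\Delta(x,y)\,s_\nu(x,y),
$$
and so
$$
|Z|=2^{-n(2n-1)+n/2}\prod_{k,l}|x_k+y_l|\prod_{k<j}|x_k+x_j|\;|s_\nu(x,y)| .
$$
Letting all variables tend to $1$, we obtain $R_n=2^ns_\nu(1,\dots,1)$. The exponents $4j+r$ are the numbers $0,\dots,4n-2$ other than $3,7,\dots,4n-5$. Weyl's dimension formula thus gives
$$
s_\nu(1,\dots,1)=4^{\binom{n-1}2}\prod_{j=0}^{n-2}\frac{j!\,(3n+j)!}{(4j+3)!^2},
$$
which proves the first assertion.

\subsection{Arrowed Gelfand-Tsetlin patterns}

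By \cite[Proposition 3]{FSA}, the $(-1)$-enumeration is $\sum2^r$. The sum is over the Gelfand-Tsetlin patterns with the given bottom row that have no three equal entries in a row, and $r$ counts the entries that are not equal to both of their upper neighbours. Let $\sigma$ be the number of entries above the bottom row that occur only once in their row. Then
$$
r=\tbinom{2n+1}2-\tfrac12\big(\tbinom{2n}2-\sigma\big)=n^2+\tfrac{3n}2+\tfrac\sigma2.
$$

Since \eqref{IK} is symmetric in the $\lambda$'s, we may arrange the non-horizontal lines of the grid in $n$ adjacent pairs, each with one line of either direction and diverging downwards. Let $v_j$ be the sum of the orientations of a pair that have $j$ downward arrows. An extra crossing of the two lines would map each such orientation to $\sqrt2\,v_j$ for $j=0,2$, and to $v_j$ for $j=1$. Together with the next horizontal line, it would form a triangle as in Lemma~\ref{triple}. Hence, for given horizontal arrows on both sides, crossing a horizontal line maps $v_j$ to $\sqrt2\,v_{j'}$ for $j=0,2$, and to $2v_{j'}$ for $j=1$. Here $j'$ is determined by the conservation of arrows.

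Read the value of $j$ for the $k$-th pair below the $i$-th horizontal line as the multiplicity of $k$ in row $i$. The admissible choices are then exactly the patterns above, and each has weight $2^{n^2+\sigma/2}$. Therefore $\sum2^r=2^{3n/2}Z=2^{n(n+3)/2}R_n$. This completes the proof of Theorem~\ref{rect}.

\end{document}
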